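\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[text={6.0in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{\mathfrak s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dist}{\mathsf d}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cheeger--Buser inequalities for the Steklov problem]{Cheeger--Buser inequalities for the first Steklov eigenvalue under lower Ricci bounds}
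\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce an isoperimetric constant $\hh$ that determines the order of magnitude of the first Steklov eigenvalue $\sigma_1$ of a compact manifold with convex boundary and Ricci curvature bounded below.

Cheeger-type lower bounds for $\sigma_1$ were found by Escobar in 1997 and by Jammes in 2015. Colbois, Girouard, Gordon and Sher asked whether some Cheeger-type constant also gives an upper bound, as in Buser's inequality for the Laplacian.

We answer this question for manifolds with convex boundary. We prove a dimension-free Buser inequality, which reads $\sigma_1\le\frac{16}{\pi}\hh$ when $\Ric\ge0$, and a matching lower bound, which reads $\sigma_1\ge c(n)\hh$ when $\Ric\ge 0$. No bound on the volume, the sectional curvature or the rolling radius is assumed. We also show that Jammes' inequality cannot be reversed, even if the Ricci curvature is positive and the boundary is totally geodesic.
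\end{abstract}

\maketitle

\section{Introduction}
In this paper $M$ is a compact connected Riemannian manifold of dimension $n\ge2$ with smooth non-empty boundary $\Sigma$. We write $\dist$ for its distance, $B(x,r)$ for its open balls, $\mm$ for the volume measure, and $\ms$ for the area measure of $\Sigma$, seen as a measure on $M$. We set
\[
\ell:=\max\{\dist(x,y):x,y\in\Sigma\}.
\]
The boundary is \emph{convex} if $\II(X,X):=\langle\nabla_X\nu,X\rangle\ge0$ for every $X$ tangent to $\Sigma$, where $\nu$ is the outer unit normal. The perimeter $\Per(A)$ of a set $A\subset M$ is relative to $M$; for a regular set it is the area of $\partial A\setminus\Sigma$.

The Steklov eigenvalues are the numbers $\sigma$ for which some non-zero harmonic function satisfies $\partial_\nu f=\sigma f$ on $\Sigma$. The first positive one is
\begin{equation}\label{eq:sigma}
\sigma_1=\inf\bigg\{\frac{\int_M|\nabla f|^2\,d\mm}{\min_{c\in\R}\int_\Sigma(f-c)^2\,d\ms}\ :\ f\text{ Lipschitz, non-constant on }\Sigma\bigg\}.
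\end{equation}

For the Laplacian of a closed manifold, the relation between the spectral gap $\lambda_1$ and isoperimetry is classical. Cheeger \cite{Ch} proved that $\lambda_1\ge h^2/4$, where $h$ is his isoperimetric constant. Buser \cite{Bu} proved that $\lambda_1\le C(\sqrt K h+h^2)$ if $\Ric\ge-K$, and Ledoux \cite{L04} showed that $C$ does not depend on the dimension.

For the Steklov problem, a first analogue of Cheeger's inequality is due to Escobar \cite{E97}. Later Jammes \cite{J} proved
\begin{equation}\label{eq:Jammes}
\sigma_1\ge\frac14\,h_c\,h_j,\qquad h_c:=\inf_A\frac{\Per(A)}{\mm(A)},\qquad h_j:=\inf_A\frac{\Per(A)}{\ms(A)},
\end{equation}
where $A$ ranges over regular open sets with $\mm(A)\le\mm(M)/2$. These constants can be small for reasons that $\sigma_1$ does not detect. Colbois, Girouard, Gordon and Sher \cite[Open Question 4.6]{CGGS} asked whether a different Cheeger-type isoperimetric constant can be defined, for which $\sigma_1$ satisfies a Buser-type inequality.

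The constant we propose takes into account how far a cut lies from the parts of the boundary that it separates. For a Borel set $A\subset M$ and $r>0$ let
\[
\Sigma_r(A):=\{x\in\Sigma: B(x,r)\subset A\},\qquad \ms_r(A):=\min\big\{\ms(\Sigma_r(A)),\,\ms(\Sigma_r(M\setminus A))\big\},
\]
and define
\begin{equation}\label{eq:h}
\hh(M):=\inf\bigg\{\frac{\Per(A)}{r\,\ms_r(A)}\ :\ A\subset M\text{ Borel},\ r>0,\ \ms_r(A)>0\bigg\}.
\end{equation}
Like $\sigma_1$, it scales as the inverse of a length. Our two main results bound $\sigma_1$ in terms of $\hh(M)$ from both sides.

\begin{theorem}[Dimension-free Buser inequality]\label{thm:Buser}
Assume that $\Sigma$ is convex and $\Ric\ge-K$ for some $K\ge0$. Then, whenever $\ms_r(A)>0$,
\begin{equation}\label{eq:Buser}
\sigma_1\le\frac{16}{\pi}\Big(\frac1r+3\sqrt K\Big)\frac{\Per(A)}{\ms_r(A)}.
\end{equation}
In particular $\sigma_1\le\frac{16}{\pi}\big(1+\frac32\ell\sqrt K\big)\,\hh(M)$.
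\end{theorem}

\begin{theorem}[Cheeger inequality]\label{thm:Cheeger}
Assume that $\Sigma$ is convex and $\Ric\ge-K$ for some $K\ge0$. Then
\[
\sigma_1\ge c\,\hh(M),
\]
where $c>0$ depends only on $n$ and on an upper bound for $K\ell^2$.
\end{theorem}

The proof shows that it is enough to look at balls. Set
\begin{equation}\label{eq:b}
\bb(M):=\inf_{y\in M,\ \rho>0}\ \frac{\mm(B(y,\rho))}{\rho^2\min\big\{\ms(B(y,\rho)),\ \ms(\Sigma\setminus B(y,4\rho))\big\}},
\end{equation}
where pairs $(y,\rho)$ with zero denominator are discarded.

\begin{corollary}[The order of magnitude of $\sigma_1$]\label{cor:balls}
Assume that $\Sigma$ is convex and $\Ric\ge-K$ for some $K\ge0$. Then $\sigma_1$, $\hh(M)$ and $\bb(M)$ agree up to factors that depend only on $n$ and on an upper bound for $K\ell^2$. If $\Ric\ge0$, the factors depend only on $n$.
\end{corollary}

\begin{remark}
Convexity of the boundary is assumed in both theorems, and we make no claim without it. Unlike \eqref{eq:Jammes}, Theorem \ref{thm:Cheeger} uses the curvature assumptions. We do not know whether its constant can be taken independent of $n$.
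\end{remark}

\subsection*{Comparison with previous results in the literature}
Inequality \eqref{eq:Jammes} was extended to higher eigenvalues by Hassannezhad and Miclo \cite{HM}, and Perrin \cite{P} refined the constants in it. These are lower bounds. For examples where Jammes' constants degenerate because of a thin passage, see \cite[Example 4.5]{CGGS} and \cite{P}. In Appendix \ref{app} we show that curvature assumptions do not rule out such degeneration: there are manifolds with $\Ric>0$ and totally geodesic boundary along which $h_j\to0$ and $h_ch_j\to0$, while $\sigma_1$ stays bounded away from zero. A new constant is therefore needed even in this class.

Two-sided estimates for $\sigma_1$ on arbitrary manifolds follow from Maz'ya's isocapacitary method \cite{Ma}; see Hua and Shen \cite{HS}. The constant there is defined by capacities, that is, by minimizing the Dirichlet energy. The constants $\hh$ and $\bb$ involve only areas, volumes and distances.

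Under $\Ric\ge0$, Escobar \cite{E97} proved that $\II\ge\kappa>0$ implies $\sigma_1>\kappa/2$. This gives no information when the boundary is only weakly convex. The more recent lower bounds of Duncan and Kumar \cite{DK} and of Chakradhar, Colbois and Hassannezhad \cite{CCH} depend on the geometry of a collar of $\Sigma$. Corollary \ref{cor:balls} requires no collar, allows collapsing, and gives the correct order of $\sigma_1$ for every manifold in the class.

The proof of Theorem \ref{thm:Buser} uses Ledoux's heat semigroup method \cite{L94,L04}, through two estimates of De Ponti and Mondino \cite{DM}. The additional step is the construction of a test function with prescribed values on sets that may have zero volume.

Theorem \ref{thm:Cheeger} is the harder half. A lower bound on $\bb(M)$ is a growth condition of the form $\rho^2\ms(B(y,\rho))\le\Theta\,\mm(B(y,\rho))$. For a general measure, such a condition does not imply a trace inequality, as a Dirac mass in the plane shows. What distinguishes the area measure of a convex boundary is Proposition \ref{pr:RH}: by a localized form of Reilly's formula \cite{Re}, the gradient of its Neumann potential satisfies a reverse H\"older inequality. The trace inequality then follows from an estimate of Fefferman--Phong type \cite{F}. The idea of deriving trace inequalities from the gradient of a potential goes back to Maz'ya and Verbitsky \cite{MV}.

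\section{Preliminaries}\label{sec:prel}
From now until the end of Section \ref{sec:Cheeger}, $\Sigma$ is convex and $\Ric\ge-K$ with $K\ge0$. Then $(M,\dist,\mm)$ is an $\mathsf{RCD}(-K,n)$ space \cite{Han}. Its heat semigroup $(P_t)_{t>0}$ is the Neumann heat semigroup of $M$, and we denote the kernel by $p_t$.

\subsection*{Dimension-free estimates}
Let $j(t):=K/(1-e^{-2Kt})$ if $K>0$ and $j(t):=1/(2t)$ if $K=0$. Note that $j(t)\le\frac1{2t}+K$. For every Borel set $A$ and every $t>0$,
\begin{equation}\label{eq:DM}
|\nabla P_t\chi_A|^2\le\frac{j(t)}{2\pi},\qquad
\|\chi_A-P_t\chi_A\|_{L^1(\mm)}\le\sqrt{\frac2\pi}\,\Per(A)\int_0^t\sqrt{j(s)}\,ds .
\end{equation}
These estimates are proved for $\mathsf{RCD}(-K,\infty)$ spaces in \cite[Proposition 3.1 and the proof of Theorem 1.1]{DM}. In the smooth case the first one is due to Bakry and Ledoux \cite{BL}.

\subsection*{Dimensional estimates}
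Below and in Section \ref{sec:Cheeger}, the letters $C$ and $c$ denote positive constants that depend only on $n$ and on an upper bound for $K\ell^2$. All radii are at most $10^3\ell$. If $B=B(x,r)$, we write $\lambda B:=B(x,\lambda r)$ and $f_B:=\fint_Bf$. Integrals are taken with respect to $\mm$ unless another measure is shown.

The Bishop--Gromov inequality \cite{St} gives
\begin{equation}\label{eq:doubling}
\mm(B(x,R))\le C(R/r)^n\,\mm(B(x,r))\qquad\text{for } r\le R,
\end{equation}
and also $\mm(B(x,kr))\le Ce^{Ck}\mm(B(x,r))$ for every $k\ge1$. We use without comment the usual consequences of \eqref{eq:doubling}: covering by boundedly many smaller balls, and the $L^p$ bounds for maximal operators when $p>1$.

By \cite{Ra} and \cite[Sections 5 and 9]{HK}, there is $q=q(n)>2$ such that, for every ball $B$ of radius $r$ and every Lipschitz function $f$,
\begin{equation}\label{eq:Poincare}
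\fint_B|f-f_B|\le Cr\fint_B|\nabla f|,\qquad
\Big(\fint_B|f-f_B|^q\Big)^{1/q}\le Cr\Big(\fint_B|\nabla f|^2\Big)^{1/2}.
\end{equation}
We fix this $q$ and let $q'\in(1,2)$ be the conjugate exponent.

For $\sqrt t\le10^3\ell$ the heat kernel satisfies \cite{LY,JLZ}
\begin{equation}\label{eq:heat}
p_t(y,z)+\sqrt t\,|\nabla_yp_t(y,z)|\le\frac{C\,e^{-\dist(y,z)^2/(Ct)}}{\max\{\mm(B(y,\sqrt t)),\,\mm(B(z,\sqrt t))\}} .
\end{equation}

Finally, let $\mu$ be a measure and $\rho$ a radius such that $\mu(B(z,\rho))\le\theta\,\mm(B(z,\rho))$ for all $z\in M$. Covering by balls centred at a maximal $\rho$-separated set gives $\mu(B(y,k\rho))\le C\theta e^{Ck}\mm(B(y,\rho))$. Hence, for every $a>0$ and $y\in M$,
\begin{equation}\label{eq:Gauss}
\int_Me^{-\dist(y,z)^2/(a\rho^2)}\,d\mu(z)\le C_a\,\theta\,\mm(B(y,\rho)),
\end{equation}
where $C_a$ may also depend on $a$. With $\mu=\mm$, \eqref{eq:heat} and \eqref{eq:Gauss} yield
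\begin{equation}\label{eq:L1}
\int_M|\nabla_yp_t(y,z)|\,d\mm(y)\le\frac{C}{\sqrt t}.
\end{equation}

\section{Proof of Theorem \ref{thm:Buser}}
The function $P_t\chi_A$ is close to $\chi_A$ in $L^1(\mm)$, but this says nothing about its values on $\Sigma$. We correct it with two distance functions. The correction is confined to the set where $P_t\chi_A$ is far from $\chi_A$, so it costs little energy.

\begin{proposition}\label{pr:cap}
Let $A\subset M$ be a Borel set with $\emptyset\ne A\neq M$, and let $r>0$. There is a Lipschitz function $w:M\to[0,1]$ such that $w(x)=1$ if $B(x,r)\subset A$, $w(x)=0$ if $B(x,r)\subset M\setminus A$, and
\[
\int_M|\nabla w|^2\le\frac8\pi\Big(\frac1r+3\sqrt K\Big)\Per(A).
\]
\end{proposition}

\begin{proof}
Define $\rho$ by $1/\rho=1/r+\sqrt K$. Then $\rho\le r$ and $\xi:=\rho\sqrt K\le1$. Let $t=\rho^2/\pi$ and $f=P_t\chi_A$. By \eqref{eq:DM} and the bound on $j$,
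\begin{equation}\label{eq:f}
4|\nabla f|^2\le\frac1{\rho^2}\Big(1+\frac{2\xi^2}\pi\Big),\qquad
\|\chi_A-f\|_{L^1}\le\frac{2\rho}\pi\Big(1+\frac\xi{\sqrt{2\pi}}\Big)\Per(A).
\end{equation}
Set
\[
\alpha:=\min\Big\{1,\frac{\dist(\cdot,M\setminus A)}r\Big\},\qquad
\beta:=\max\Big\{0,1-\frac{\dist(\cdot,A)}r\Big\},
\]
and
\[
w:=\max\Big\{\alpha,\ \min\Big\{\beta,\ 2f-\frac12\Big\}\Big\}.
\]
Then $0\le w\le1$. If $B(x,r)\subset A$, then $\alpha(x)=1$ and so $w(x)=1$. If $B(x,r)\subset M\setminus A$, then $\alpha(x)=\beta(x)=0$ and so $w(x)=0$. By \eqref{eq:f},
\[
|\nabla w|^2\le\rho^{-2}\big(1+2\xi^2/\pi\big)\quad\text{a.e.}
\]

On $A$ we have $\beta=1$, so $w=1$ on $A\cap\{f\ge3/4\}$. On $M\setminus A$ we have $\alpha=0$, so $w=0$ on $\{f\le1/4\}\setminus A$. The gradient of a Lipschitz function vanishes a.e.\ on each of its level sets. Therefore $\nabla w=0$ a.e.\ outside $\{|f-\chi_A|>1/4\}$, a set of volume at most $4\|\chi_A-f\|_{L^1}$. Since $\xi\le1$, we obtain
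\[
\int_M|\nabla w|^2\le\frac8{\pi\rho}\Big(1+\frac{2\xi^2}\pi\Big)\Big(1+\frac\xi{\sqrt{2\pi}}\Big)\Per(A)\le\frac8{\pi\rho}(1+2\xi)\Per(A).
\]
As $(1+2\xi)/\rho=1/r+3\sqrt K$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Buser}]
The function $w$ of Proposition \ref{pr:cap} equals $1$ on $\Sigma_r(A)$ and $0$ on $\Sigma_r(M\setminus A)$. For every $c\in\R$ we thus have
\[
\int_\Sigma(w-c)^2\,d\ms\ge\big((1-c)^2+c^2\big)\,\ms_r(A)\ge\tfrac12\,\ms_r(A),
\]
and \eqref{eq:Buser} follows from \eqref{eq:sigma}. If $\ms_r(A)>0$, there are two disjoint balls of radius $r$ centred on $\Sigma$, so $2r\le\ell$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:Cheeger}}\label{sec:Cheeger}
We shall prove that $\sigma_1\ge c\,\bb(M)$ and then compare $\bb(M)$ with $\hh(M)$. We use repeatedly Green's formula
\begin{equation}\label{eq:Green}
\int_\Sigma\psi\,\partial_\nu u\,d\ms=\int_M\big(\langle\nabla\psi,\nabla u\rangle+\psi\,\Delta u\big),
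\end{equation}
for $u$ smooth and $\psi$ Lipschitz. Where $\partial_\nu u=1$, it converts boundary integrals into interior ones.

\subsection{A reverse H\"older inequality}

\begin{proposition}\label{pr:RH}
Let $B=B(x,r)$ with $r\le100\ell$. Let $u\in C^\infty(M)$ satisfy $\partial_\nu u=1$ on $\Sigma\cap4B$ and $|\Delta u|\le\Lambda$ on $4B$. Then
\[
\Big(\fint_B|\nabla u|^q\Big)^{1/q}\le C\Big(\fint_{4B}|\nabla u|+r\Lambda\Big).
\]
\end{proposition}

\begin{proof}
Write $W:=|\nabla u|$. This is a Lipschitz function with $|\nabla W|\le|\nabla^2u|$ a.e. Call a ball $B'=B(x',\rho)$ \emph{admissible} if $\dist(x,x')+4\rho\le4r$. The ball $B$ itself is admissible.

\smallskip
\textbf{Step 1}: for every admissible ball $B'$ of radius $\rho$,
\begin{equation}\label{eq:Cacc}
\int_{B'}|\nabla^2u|^2\le C\int_{2B'}\big(\rho^{-2}W^2+\Lambda^2\big).
\end{equation}
Let $Y:=\nabla_{\nabla u}\nabla u-(\Delta u)\nabla u$. By Bochner's formula,
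\[
\dv Y=|\nabla^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u).
\]
Let $H=\operatorname{tr}\II\ge0$. On $\Sigma\cap4B$ the function $\partial_\nu u$ equals $1$, so there
\[
\nabla^2u(\nabla_\Sigma u,\nu)=-\II(\nabla_\Sigma u,\nabla_\Sigma u),\qquad
\nabla^2u(\nu,\nu)-\Delta u=-\Delta_\Sigma u-H.
\]
Adding these two identities and using convexity, we get $\langle Y,\nu\rangle\le-\Delta_\Sigma u$ on $\Sigma\cap 4B$.

Let $\chi:M\to[0,1]$ be $\rho^{-1}$-Lipschitz, equal to $1$ on $B'$ and to $0$ outside $2B'$. We integrate by parts on the closed manifold $\Sigma$ and then apply \eqref{eq:Green} with $\psi=\chi^3W$:
\begin{align*}
\int_\Sigma\chi^4\langle Y,\nu\rangle\,d\ms
&\le\int_\Sigma4\chi^3\langle\nabla_\Sigma\chi,\nabla_\Sigma u\rangle\,d\ms
\le\frac4\rho\int_\Sigma\chi^3W\,d\ms\\
&\le\frac4\rho\int_M\chi^3\big(|\nabla^2u|+\Lambda\big)W+\frac{12}{\rho^2}\int_M\chi^2W^2 .
\end{align*}
Since $|Y|\le(|\nabla^2u|+\Lambda)W$ on $4B$, the divergence theorem for $\chi^4Y$ gives
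\[
\int_M\chi^4|\nabla^2u|^2\le\int_M\chi^4\big(\Lambda^2+KW^2\big)+\frac8\rho\int_M\chi^3\big(|\nabla^2u|+\Lambda\big)W+\frac{12}{\rho^2}\int_M\chi^2W^2 .
\]
Now $\frac8\rho\chi^3|\nabla^2u|W\le\frac12\chi^4|\nabla^2u|^2+32\rho^{-2}\chi^2W^2$ and $K\le C\rho^{-2}$. This proves \eqref{eq:Cacc}.

\smallskip
\textbf{Step 2}: conclusion. The second inequality in \eqref{eq:Poincare}, applied to $W$, and \eqref{eq:Cacc} give
\begin{equation}\label{eq:weakRH}
\Big(\fint_{B'}W^q\Big)^{1/q}\le C\Big(\fint_{2B'}W^2\Big)^{1/2}+Cr\Lambda
\end{equation}
for every admissible $B'$. We lower the exponent on the right by a standard absorption argument (cf.\ \cite{IN}). Let
\[
N:=\sup\Big\{(\rho/r)^n\Big(\fint_{B'}W^q\Big)^{1/q}:\ B'=B(x',\rho)\text{ admissible}\Big\}<\infty .
\]
If $B'$ is admissible, then $2B'$ is covered by at most $C$ balls of radius $\rho/2$ centred in $2B'$, and these balls are admissible. Together with \eqref{eq:doubling}, this gives
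\[
(\rho/r)^n\Big(\fint_{2B'}W^q\Big)^{1/q}\le CN,\qquad(\rho/r)^n\fint_{2B'}W\le C\fint_{4B}W .
\]
Choose $\vartheta\in(0,1)$ with $\frac12=\vartheta+\frac{1-\vartheta}q$. By \eqref{eq:weakRH} and H\"older's inequality,
\[
N\le CN^{1-\vartheta}\Big(\fint_{4B}W\Big)^{\vartheta}+Cr\Lambda .
\]
Young's inequality yields $N\le C(\fint_{4B}W+r\Lambda)$.
\end{proof}

\subsection{Potentials of the boundary measure}

\begin{lemma}\label{lem:pot}
Let $B=B(x,R)$ with $R\le100\ell$.
\begin{enumerate}
\item[(a)] There is $u\in C^\infty(M)$ with $\partial_\nu u=1$ on $\Sigma$ such that
\[
\sup_B|\Delta u|\le C\,\frac{\ms(\Sigma)}{\mm(B)},\qquad\Big(\fint_B|\nabla u|^q\Big)^{1/q}\le CR\,\frac{\ms(\Sigma)}{\mm(B)}.
\]
\item[(b)] Suppose that
\begin{equation}\label{eq:Morrey}
\rho^2\,\ms(B(y,\rho))\le\Theta\,\mm(B(y,\rho))\qquad\text{for all }y\in8B,\ 0<\rho\le R.
\end{equation}
Then there is $u\in C^\infty(M)$ with $\partial_\nu u\ge0$ on $\Sigma$, $\partial_\nu u=1$ on $\Sigma\cap6B$, $|\Delta u|\le C\Theta/R^2$ on $M$, and
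\[
\rho\,\Big(\fint_{B(y,\rho)}|\nabla u|^q\Big)^{1/q}\le C\Theta\qquad\text{for all }y\in2B,\ 0<\rho\le R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given a smooth function $\zeta:\Sigma\to[0,1]$, let $\mu:=\zeta\ms$ and
\[
u:=\int_0^{R^2}P_t\mu\,dt,\qquad P_t\mu(y):=\int_\Sigma p_t(y,z)\,d\mu(z).
\]
Since $\int_MP_{R^2}\mu=\mu(\Sigma)$, the Neumann problem
\[
\Delta\tilde u=P_{R^2}\mu\ \text{ in }M,\qquad\partial_\nu\tilde u=\zeta\ \text{ on }\Sigma
\]
has a smooth solution. By Green's formula, $u$ and $\tilde u$ have the same integral against every non-constant Neumann eigenfunction. So they differ by a constant, and $u$ is a smooth solution of the same problem. By \eqref{eq:L1}, the integral defining $u$ converges in $W^{1,1}(M)$, and $|\nabla u|\le\int_0^{R^2}|\nabla P_t\mu|\,dt$ a.e.

\smallskip
(a) Take $\zeta=1$. By \eqref{eq:heat} and \eqref{eq:doubling}, $|\Delta u|\le C\ms(\Sigma)/\mm(B)$ on $4B$. By \eqref{eq:L1}, $\int_M|\nabla u|\le CR\,\ms(\Sigma)$. Now apply Proposition \ref{pr:RH}.

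\smallskip
(b) Take $\zeta=1$ on $\Sigma\cap6B$ and $\zeta=0$ outside $7B$. Then \eqref{eq:Morrey} gives
\[
\mu(B(y,\rho))\le\Theta\rho^{-2}\,\mm(B(y,\rho))\qquad\text{for all }y\in M,\ \rho\le R.
\]
By \eqref{eq:heat} and \eqref{eq:Gauss},
\begin{equation}\label{eq:large}
P_t\mu+\sqrt t\,|\nabla P_t\mu|\le C\Theta/t\qquad\text{on $M$, for }t\le R^2 .
\end{equation}
In particular $|\Delta u|\le C\Theta/R^2$.

Fix $y\in2B$ and $\rho\le R$. For $t\le\rho^2$ and $z\in M$ we claim that
\[
\int_{B(y,4\rho)}|\nabla_{y'}p_t(y',z)|\,d\mm(y')\le\frac C{\sqrt t}\,e^{-\dist(y,z)^2/(C\rho^2)} .
\]
If $\dist(y,z)\le8\rho$, this follows from \eqref{eq:L1}. Otherwise $\dist(y',z)\ge\dist(y,z)/2$ on $B(y,4\rho)$. In that case we write the Gaussian factor in \eqref{eq:heat} as the product of two equal factors, bound one of them uniformly, and integrate the other using \eqref{eq:Gauss}.

Integrating the claim against $\mu$ and using \eqref{eq:Gauss} once more, we find
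\[
\fint_{B(y,4\rho)}|\nabla P_t\mu|\le\frac{C\Theta}{\rho^2\sqrt t}\qquad\text{for }t\le\rho^2 .
\]
Combining this with \eqref{eq:large} for $t\ge\rho^2$ gives
\[
\fint_{B(y,4\rho)}|\nabla u|\le\int_0^{\rho^2}\frac{C\Theta}{\rho^2\sqrt t}\,dt+\int_{\rho^2}^{R^2}\frac{C\Theta}{t^{3/2}}\,dt\le\frac{C\Theta}\rho .
\]
Since $B(y,4\rho)\subset6B$, Proposition \ref{pr:RH} applies to $B(y,\rho)$ and completes the proof.
\end{proof}

\subsection{A local trace inequality}
The next lemma is a version of the Fefferman--Phong inequality \cite{F}. We include a proof in the form that we need.

\begin{lemma}\label{lem:FP}
Let $B=B(x,R)$ with $R\le100\ell$. Let $W\ge0$ satisfy $\rho\,(\fint_{B(y,\rho)}W^q)^{1/q}\le\Theta$ for all $y\in2B$ and $0<\rho\le R$. Then, for every Lipschitz function $f$,
\[
\int_{2B}|f-f_B|^2\,W^2\le C\Theta^2\int_{3B}|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
Let $G:=|\nabla f|\chi_{3B}$ and $\rho_k:=2^{-k}R$. By the first inequality in \eqref{eq:Poincare} and telescoping, for $y\in2B$,
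\[
|f(y)-f_B|\le CR\fint_{3B}G+C\,S(y),\qquad S(y):=\sum_{k\ge0}\rho_k\fint_{B(y,\rho_k)}G .
\]
Covering $2B$ by balls of radius $R$ shows that $R^2\int_{2B}W^2\le C\Theta^2\mm(B)$. This takes care of the first term. It remains to prove that
\begin{equation}\label{eq:dual}
\int_{2B}SW\phi\le C\Theta\,\|G\|_{L^2}\|\phi\|_{L^2}\qquad\text{for every }\phi\ge0 .
\end{equation}

Let $\MM$ be the uncentred maximal operator over balls of radius at most $R$. For $j\in\mathbb Z$ set
\[
\Omega_j:=\{\MM G>2^j\},\qquad\tau_j:=\min\{R,\ \dist(\cdot,M\setminus\Omega_j)\},
\]
with $\tau_j=R$ if $\Omega_j=M$. The set $\Omega_j$ is open, and $\tau_j$ is $1$-Lipschitz and vanishes outside $\Omega_j$. If $2^j<\fint_{B(y,\rho_k)}G\le2^{j+1}$, then $B(y,\rho_k)\subset\Omega_j$, so $\rho_k\le\tau_j(y)$. Summing a geometric series for each $j$, we get
\[
S\le4\sum_{j\in\mathbb Z}2^j\tau_j .
\]

Fix $j$. By Vitali's lemma, $2B\cap\Omega_j$ is covered by balls $B_i=B(y_i,\tau_j(y_i))\subset\Omega_j$, with $y_i\in2B$, such that the balls $\frac15B_i$ are disjoint. On $B_i$ we have $\tau_j\le2\tau_j(y_i)$. Put $\phi^*:=(\MM(\phi^{q'}))^{1/q'}$. By H\"older's inequality and the assumption on $W$,
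\[
\int_{B_i}\tau_jW\phi\le2\Theta\,\mm(B_i)\Big(\fint_{B_i}\phi^{q'}\Big)^{1/q'}\le C\Theta\int_{\frac15B_i}\phi^* .
\]
Hence $\int_{2B}\tau_jW\phi\le C\Theta\int_{\Omega_j}\phi^*$. Since $\sum_j2^j\chi_{\Omega_j}\le2\MM G$, we conclude that
\[
\int_{2B}SW\phi\le C\Theta\int_M\MM G\cdot\phi^* .
\]
As $q'<2$, the maximal theorem gives \eqref{eq:dual}.
\end{proof}

\begin{proposition}\label{pr:trace}
Let $B=B(x,R)$, with $R\le100\ell$, satisfy \eqref{eq:Morrey}. Then, for every Lipschitz function $f$,
\[
\int_{\Sigma\cap B}|f-f_B|^2\,d\ms\le C\Theta\int_{3B}|\nabla f|^2 .
\]
\end{proposition}

\begin{proof}
Let $u$ be given by Lemma \ref{lem:pot}(b), and write $F:=f-f_B$ and $E:=\int_{3B}|\nabla f|^2$. Let $\chi:M\to[0,1]$ be $R^{-1}$-Lipschitz, equal to $1$ on $B$ and to $0$ outside $2B$. By \eqref{eq:Green} with $\psi=\chi^2F^2$,
\[
\int_{\Sigma\cap B}F^2\,d\ms\le2\int_{2B}|F|\,|\nabla u|\Big(|\nabla f|+\frac{|F|}R\Big)+\frac{C\Theta}{R^2}\int_{2B}F^2 .
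\]
We have $\int_{2B}F^2\le CR^2E$ by \eqref{eq:Poincare}, and $\int_{2B}F^2|\nabla u|^2\le C\Theta^2E$ by Lemma \ref{lem:FP}. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{From local to global bounds. Proof of Corollary \ref{cor:balls}}
The constant $\bb(M)$ does not provide \eqref{eq:Morrey} for balls that carry most of the boundary area. We deal with such balls by a decomposition into annuli.

\begin{proposition}\label{pr:global}
It holds $\sigma_1\ge c\,\bb(M)$.
\end{proposition}

\begin{proof}
We may assume that $\bb(M)>0$. Let $\Theta:=1/\bb(M)$. Call a ball $B(y,\rho)$ \emph{light} if $\ms(B(y,4\rho))\le\frac12\ms(\Sigma)$. By \eqref{eq:b},
\begin{equation}\label{eq:light}
\rho^2\,\ms(B(y,\rho))\le\Theta\,\mm(B(y,\rho))\qquad\text{for every light ball.}
\end{equation}
Let $R_*\in(0,\ell]$ be the infimum of the radii of the balls $B$ with $\ms(B)>\frac12\ms(\Sigma)$. Put $r_0:=2R_*$ and choose $x_0\in M$ with $\ms(B(x_0,r_0))>\frac12\ms(\Sigma)$. Write
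\[
r_j:=2^jr_0,\qquad B_j:=B(x_0,r_j),\qquad m_j:=\mm(B_j).
\]
Let $J\ge2$ be the least integer with $\Sigma\subset B_J$. Since $r_0\le 2\ell$ and $B_0$ meets $\Sigma$, we have $r_J\le8\ell$.

\smallskip
\textbf{Step 1}: there is $\delta>0$, depending only on $n$ and on the bound for $K\ell^2$, such that
\begin{equation}\label{eq:growth}
c\,2^{\delta(l-i)}\le\frac{m_l}{m_i}\le C\,2^{q'(l-i)}\qquad\text{for }2\le i\le l\le J+1 .
\end{equation}
If $2\le l\le J-2$, then $M\not\subset B_{l+1}$, so there is a point $y$ with $\dist(x_0,y)=\frac32r_l$. The ball $B(y,r_l/2)$ lies in $B_{l+1}\setminus B_l$ and has volume at least $c\,m_l$. Thus $m_{l+1}\ge(1+c)m_l$ for these $l$, which gives the lower bound.

For the upper bound let $i<l$, and let $u$ be given by Lemma \ref{lem:pot}(a) for the ball $B_l$. Let $\chi:M\to[0,1]$ be $r_i^{-1}$-Lipschitz, equal to $1$ on $B_i$ and to $0$ outside $B_{i+1}$. By \eqref{eq:Green} and H\"older's inequality,
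\[
\frac{\ms(\Sigma)}2\le\int_{B_{i+1}}\Big(\frac{|\nabla u|}{r_i}+|\Delta u|\Big)
\le C\,\ms(\Sigma)\bigg[\frac{r_l}{r_i}\Big(\frac{m_{i+1}}{m_l}\Big)^{1/q'}+\frac{m_{i+1}}{m_l}\bigg].
\]
The second term in the bracket is at most the first, and $m_{i+1}\le Cm_i$. This proves \eqref{eq:growth}.

\smallskip
\textbf{Step 2}: local estimates. Let $f$ be Lipschitz. Set $U_2:=B_2$ and $U_j:=B_j\setminus B_{j-1}$ for $j\ge3$. Let $E_j:=\int_{U_j}|\nabla f|^2$ and $E_1:=0$. For $2\le j\le J$, cover $U_j$ by a family $\mathcal F_j$ of at most $C$ balls of radius $R_j:=r_j/100$ centred in $U_j$.

Let $B\in\mathcal F_j$, $y\in8B$ and $\rho\le R_j$. We claim that $B(y,\rho)$ is light. If $j=2$, this holds because $4\rho<R_*$. If $j\ge3$, then $B(y,4\rho)\subset12B$ lies at distance at least $(\frac12-\frac{12}{100})r_j>r_0$ from $x_0$, so it is disjoint from $B_0$.

By \eqref{eq:light}, Proposition \ref{pr:trace} applies to $B$. We obtain
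\begin{equation}\label{eq:local}
\int_{\Sigma\cap B}|f-f_B|^2\,d\ms\le C\Theta\,(E_{j-1}+E_j+E_{j+1}),\qquad\ms(B)\le C\Theta\,\frac{m_j}{r_j^2}.
\end{equation}

\smallskip
\textbf{Step 3}: summation. Let $B\in\mathcal F_j$. We compare averages along the chain $B_2\subset\dots\subset B_{j+1}\supset B$. By \eqref{eq:Poincare} and the Cauchy--Schwarz inequality on each $U_i$,
\[
|f_B-f_{B_2}|\le C\sum_{l=3}^{j+1}r_l\fint_{B_l}|\nabla f|\le C\sum_{l=3}^{j+1}\sum_{i=2}^{l}\frac{r_l}{m_l}\sqrt{m_iE_i}.
\]
Let $\eta:=\min\{1-q'/2,\ \delta/2\}$, which is positive because $q'<2$. For $2\le i\le l\le j+1$, \eqref{eq:growth} and \eqref{eq:doubling} give
\[
\frac{\sqrt{m_j}}{r_j}\cdot\frac{r_l\sqrt{m_i}}{m_l}=\frac{r_l}{r_j}\sqrt{\frac{m_j}{m_l}}\sqrt{\frac{m_i}{m_l}}\le C\,2^{-\eta(j-i)} .
\]
Together with the second bound in \eqref{eq:local}, this yields
\[
\ms(B)\,|f_B-f_{B_2}|^2\le C\Theta\Big(\sum_{i=2}^{j+1}(j-i+2)\,2^{-\eta(j-i)}\sqrt{E_i}\Big)^2 .
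\]
By Young's inequality for convolutions, the sum of the right-hand side over $j$ is at most $C\Theta\sum_iE_i$. The balls of $\mathcal F_2,\dots,\mathcal F_J$ cover $\Sigma$. Adding the first bound in \eqref{eq:local}, we arrive at
\[
\int_\Sigma|f-f_{B_2}|^2\,d\ms\le C\Theta\int_M|\nabla f|^2 .
\]
By \eqref{eq:sigma}, $\sigma_1\ge c/\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cheeger} and Corollary \ref{cor:balls}]
Let $(y,\rho)$ be a pair with non-zero denominator in \eqref{eq:b}; note that $3\rho\le\ell$. By the coarea formula there is $s\in(2\rho,3\rho)$ such that $A:=B(y,s)$ satisfies
\[
\Per(A)\le\frac{\mm(B(y,3\rho))}\rho\le C\,\frac{\mm(B(y,\rho))}\rho .
\]
Moreover $\Sigma_\rho(A)\supset\Sigma\cap B(y,\rho)$ and $\Sigma_\rho(M\setminus A)\supset\Sigma\setminus B(y,4\rho)$. Hence $\hh(M)\le C\,\bb(M)$. Combining this with Proposition \ref{pr:global} and Theorem \ref{thm:Buser}, we get
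\[
\hh(M)\le C\,\bb(M)\le C'\sigma_1\le C''\,\hh(M).\qedhere
\]
\end{proof}

\appendix
\section{Jammes' inequality cannot be reversed}\label{app}
Here we show that the constants in \eqref{eq:Jammes} do not satisfy a Buser inequality, even under stronger assumptions than those of Theorem \ref{thm:Buser}. The examples have a narrow cusp, which makes $h_j$ small but does not affect $\sigma_1$. The first warping function below is modelled on the one used by Wei \cite{W}. In this appendix $c$ and $C$ are absolute constants, and $S^2_+$ is the closed unit hemisphere.

\begin{theorem}
There are metrics $g_\varepsilon$, $0<\varepsilon\le1$, on $M=S^{18}\times S^2_+$ with $\Ric\ge\frac18$ and totally geodesic boundary, such that
\[
\sigma_1\ge c,\qquad h_c\le C,\qquad h_j\le C\varepsilon .
\]
\end{theorem}

\begin{proof}
For $r\in[0,\pi]$ put $Q:=\varepsilon^2+\sin^2r\le2$ and
\[
a(r):=\sqrt\varepsilon\,Q^{-1/4}\sin r,\qquad b(r):=\frac Q{10},\qquad
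g_\varepsilon:=dr^2+a^2g_{S^{17}}+b^2g_{S^2_+}.
\]
At $r=0$ and $r=\pi$ the function $a$ is odd with $|a'|=1$, while $b$ is even and positive. So $g_\varepsilon$ is a smooth metric on $M$. The boundary is totally geodesic, being the fixed set of an isometric reflection of the double.

\smallskip
\textbf{Step 1}: curvature. The eigenvalues of the Ricci tensor are
\[
-17\frac{a''}a-2\frac{b''}b,\qquad
-\frac{a''}a+16\frac{1-a'^2}{a^2}-2\frac{a'b'}{ab},\qquad
-\frac{b''}b+\frac{1-b'^2}{b^2}-17\frac{a'b'}{ab}.
\]
A direct computation gives
\begin{gather*}
\frac{a'}a=\frac{\varepsilon^2+\frac12\sin^2r}Q\cot r,\qquad\frac{b'}b=\frac{\sin2r}Q,\qquad\frac{b''}b=\frac{2\cos2r}Q,\\
-\frac{a''}a=\frac{\frac32\varepsilon^2+\frac14\sin^2r}{Q^2}\cos^2r+\frac{\varepsilon^2+\frac12\sin^2r}Q .
\end{gather*}
We also have $a^2\le\sin^2r$ and $1-a'^2\ge1-\varepsilon Q^{-1/2}\ge\sin^2r/(2Q)$. Therefore
\[
-\frac{a''}a\ge\frac1{4Q},\quad\frac{1-a'^2}{a^2}\ge\frac1{2Q},\quad\frac{1-b'^2}{b^2}\ge\frac{99}{2Q},\quad\frac{b''}b\le\frac2Q,\quad\frac{a'b'}{ab}\le\frac2Q .
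\]
All three eigenvalues are thus at least $1/(4Q)\ge1/8$.

\smallskip
\textbf{Step 2}: the eigenvalue. Let $f$ be Lipschitz with $\int_Mf=0$. The Lichnerowicz estimate for the Neumann problem on manifolds with convex boundary \cite{E90} gives $\int_Mf^2\le8\int_M|\nabla f|^2$. The trace inequality on each fibre, which is a hemisphere of radius $b\le1$, gives
\[
\int_\Sigma f^2\,d\ms\le C\int_M\Big(\frac{f^2}b+|\nabla f|^2\Big)\le C\int_M\big(f^2(1+\cot^2r)+|\nabla f|^2\big).
\]
The vector field $X:=\cot r\,\partial_r$ is tangent to $\Sigma$, and
\[
\dv X=-1-\cot^2r+\Big(17\frac{a'}a+2\frac{b'}b\Big)\cot r\ge\frac{15}2\cot^2r-1 .
\]
Its singular set $\{r=0\}\cup\{r=\pi\}$ has codimension $18$ and does not contribute when we integrate by parts. Hence
\[
\int_Mf^2\Big(\frac{15}2\cot^2r-1\Big)\le-2\int_Mf\langle X,\nabla f\rangle\le\int_M\big(f^2\cot^2r+|\nabla f|^2\big).
\]
Combining these estimates gives $\int_\Sigma f^2\,d\ms\le C\int_M|\nabla f|^2$, that is, $\sigma_1\ge c$.

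\smallskip
\textbf{Step 3}: Jammes' constants. For $t\le\pi/2$, the set $A_t:=\{r<t\}$ has at most half of the volume of $M$, and
\[
\frac{\Per(A_t)}{\mm(A_t)}=\frac{a(t)^{17}b(t)^2}{\int_0^ta^{17}b^2\,dr},\qquad
\frac{\Per(A_t)}{\ms(A_t)}=\frac{a(t)^{17}b(t)^2}{\int_0^ta^{17}b\,dr}.
\]
On $[t/2,t]$ we have $a\ge c\,a(t)$ and $b\ge c\,b(t)$. So the two ratios are at most $C/t$ and $Cb(t)/t$ respectively. Taking $t=\pi/2$ in the first and $t=\varepsilon$ in the second gives $h_c\le C$ and $h_j\le C\varepsilon$.
\end{proof}

\end{document}
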